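\documentclass[11pt,reqno,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\nset}{\{0,\dots,n-1\}}

\title{Some Sets Have Far More Sums Than Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Two distinct integers have one sum and two differences, so one expects the sumset $A+A$ of a finite set $A$ to be smaller than its difference set $A-A$. Martin and O'Bryant~\cite{MO} proved that this expectation fails for a positive proportion of the subsets of $\nset$. We ask how badly it can fail, how often it fails badly, and whether differences keep any advantage among the most lopsided sets. For the first question the natural scale is logarithmic, since both cardinalities multiply under Cartesian products.

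\begin{definition}
Write $kA$ for the set of sums of $k$ elements of $A$. For $k\ge2$, put
\[
\lambda_k^+ := \sup_A \frac{\log|kA|}{\log|(k-1)A-A|},\qquad
\lambda_k^- := \sup_A \frac{\log|(k-1)A-A|}{\log|kA|},
\]
where $A$ runs over the finite sets of at least two integers.
\end{definition}

Freiman and Pigarev~\cite{FP} proved in 1973 that $\lambda_2^+$ and $\lambda_2^-$ are at most $4/3$. The known lower bounds for these two exponents have been far apart.

\begin{example}
Hennecart, Robert, and Yudin~\cite{HRY} used the lattice points of a high-dimensional simplex to show that $\lambda_2^-\ge\log_2(1+\sqrt2)=1.2715\dots$.
\end{example}

\begin{example}
A set of Hegarty, recorded in~\cite{MO}, gives $\lambda_2^+\ge1.0208\dots$. Penman and Wells~\cite{PW} raised this to $1.0305\dots$, which to our knowledge has remained the record. (Lin and Li~\cite{LL} recently settled the related problem in which both cardinalities are first divided by $|A|$. Their sets do not improve this record.)
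\end{example}

Our main theorem shows that sums can win by almost as large a margin as differences are known to.

\begin{theorem}\label{thm.main}
For every sufficiently large $q$, there is a finite set $A$ of integers such that $A+A$ contains $q$ consecutive integers and $|A-A|\le q^{0.8263}$. In particular,
\[
|A+A|>|A-A|^{1.21},
\]
and so $\lambda_2^+>1.21$.
\end{theorem}

\noindent By the Freiman--Pigarev inequality, the exponent $0.8263$ cannot be lowered below $0.75$. Reducing $A$ modulo $q$ gives, for every large $q$, a subset $C$ of $\Z_q=\Z/q\Z$ with
\begin{equation}\label{eq.modular}
C+C=\Z_q \quad\text{and}\quad |C-C|\le q^{5/6}.
\end{equation}

To explain the construction, suppose that $X-Y$ is much larger than $X+Y$. The set $X\cup(-Y)$ has $X-Y$ among its sums, and its mixed differences form the small sets $\pm(X+Y)$. The trouble comes from $X-X$ and $Y-Y$. We take $X=S\times T$ and $Y=T\times S$, where $S$ is a large simplex and $T$ a small one, and project each factor to a cyclic group of order about $|S-T|$. The projection costs $S-T$ almost nothing, but it cuts the much larger set $S-S$ down to the size of the group. The small factor $T-T$ then brings $X-X$ and $Y-Y$ under control.

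Next we count lopsided sets. Call $I(A):=|A+A|-|A-A|$ the \emph{imbalance} of $A$. Hegarty~\cite{He} showed that each fixed imbalance occurs for a positive proportion of the subsets of $\nset$, and Zhao~\cite{Zh} showed that these proportions converge. The tail of the distribution of $|A+A|$ alone is studied in~\cite{LMO,GM}. In Section~\ref{sec.count} we find the exact exponential rate at which large excesses of sums become rare.

\begin{theorem}\label{thm.count}
There is an absolute constant $K$ such that, for all sufficiently large $t$ and all $n\ge9t$,
\[
2^{n-t-Kt^{6/7}}\le\#\big\{A\subseteq\nset: I(A)\ge t\big\}\le2^{n-t+Kt^{2/3}},
\]
whereas
\[
\#\big\{A\subseteq\nset: I(A)\le -t\big\}\ge 2^n/1.9^{t}.
\]
\end{theorem}

\noindent Thus among the sets with $|I(A)|\ge t$, the proportion with more sums than differences is less than $0.96^t$. This is one precise form of Nathanson's expectation~\cite{Na} that a suitable count should favor differences.

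Finally we compare the two extremal exponents. Iyer, Lazarev, Miller, and Zhang~\cite{ILMZ} showed that either of $kA$ and $(k-1)A-A$ can be the larger, and Kravitz~\cite{Kr} has asked for estimates of exponents of this kind. In Section~\ref{sec.long} we show that with four or more terms the minus sign has a strict advantage.

\begin{theorem}\label{thm.long}
For every $k\ge4$ we have
\[
\lambda_k^+\le\frac{k^2}{k^2-k+1}<\lambda_k^-.
\]
Moreover, for all sufficiently large $k$,
\[
1+\frac1{12k}\le\lambda_k^+\le1+\frac1k
\qquad\text{and}\qquad
1+\frac3{\sqrt k\log k}\le\lambda_k^-\le1+\sqrt{\frac2k}.
\]
\end{theorem}

\noindent We do not determine $\lambda_2^+$ or $\lambda_2^-$, and we have not been able to prove that they differ; see Section~\ref{sec.open}.

\section{Sums and differences of lattice simplices}

The goal of this section is Proposition~\ref{prop.pair}, which is all that the proof of Theorem~\ref{thm.main} requires. Logarithms are natural unless a base is shown. For positive integers $d$ and $r$, let
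\[
\Delta_d(r):=\{x\in\Z^d: x_i\ge0 \text{ for all } i,\ x_1+\dots+x_d\le r\}.
\]
We begin with the count of~\cite{HRY}, carried out for simplices of unequal sizes. (See also~\cite{GHR} for the comparison of $X+Y$ with $X-Y$ for two different sets.)

\begin{lemma}\label{lem.simplex}
We have $\Delta_d(r)+\Delta_d(s)=\Delta_d(r+s)$, a set with $\binom{d+r+s}{d}$ elements. Furthermore,
\begin{align*}
|\Delta_d(r)-\Delta_d(s)|&=\sum_{i=0}^{d}\binom di\binom si\binom{d-i+r}{r},\\
|\Delta_d(s)-\Delta_d(s)|&\le5^{2s}\big(\tfrac32\big)^d.
\end{align*}
\end{lemma}

\begin{proof}
The first assertion is clear. A vector lies in $\Delta_d(r)-\Delta_d(s)$ exactly when its positive coordinates sum to at most $r$ and its negative coordinates sum to at least $-s$. If it has $i$ negative coordinates, there are $\binom di$ choices for their positions, $\binom si$ for their values, and $\binom{d-i+r}r$ for the other coordinates. Finally, each $z\in\Delta_d(s)-\Delta_d(s)$ has $\|z\|_1\le2s$, so the number of such $z$ is at most
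\[
\sum_{z\in\Z^d}5^{2s-\|z\|_1}=5^{2s}\big(\tfrac32\big)^d. \qedhere
\]
\end{proof}

For positive $x,y,a,b,c$ with $c<\min\{b,1\}$, define
\begin{align*}
g(x,y)&:=(x+y)\log(x+y)-x\log x-y\log y,\\
F(a,b,c)&:=g(c,1-c)+g(c,b-c)+g(1-c,a).
\end{align*}
Fix rational $a,b,c$, and let $d\to\infty$ through multiples of their common denominator. Keeping only the term $i=cd$ in Lemma~\ref{lem.simplex} and using Stirling's formula, we obtain
\begin{equation}\label{eq.rates}
\begin{split}
|\Delta_d(ad)+\Delta_d(bd)|&=e^{(g(1,a+b)+o(1))d},\\
|\Delta_d(ad)-\Delta_d(bd)|&\ge e^{(F(a,b,c)+o(1))d}.
\end{split}
\end{equation}

The next lemma moves a pair of sets into a cyclic group. It combines a random projection with a covering by random translates, as in Ruzsa~\cite[Section~5]{Ru}.

\begin{lemma}\label{lem.project}
Let $p$ be prime, and let $S,T\subseteq\Z^d$ be finite sets such that $S-T$ contains $p$ vectors that are pairwise incongruent modulo $p$. Then there are sets $U,V\subseteq\Z_p$ with
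\[
U-V=\Z_p,\qquad |U+V|\le(1+\log_2p)|S+T|,\qquad |V-V|\le|T-T|.
\]
\end{lemma}

\begin{proof}
Let $X$ be the set of these $p$ vectors, and choose a homomorphism $\phi\colon\Z^d\to\Z_p$ uniformly at random. Two distinct elements of $X$ have the same image with probability $1/p$. The expected number of pairs $(x,x')\in X^2$ with $\phi(x)=\phi(x')$ is therefore $2p-1$. Fix $\phi$ with at most this many pairs. By the Cauchy--Schwarz inequality, $|\phi(X)|\ge p^2/(2p-1)>p/2$.

Now choose $h=1+\lfloor\log_2p\rfloor$ elements of $\Z_p$ independently and uniformly, and let $W$ be the set they form. The expected number of residues outside $\phi(X)+W$ is at most $p2^{-h}<1$, so some choice gives $\phi(X)+W=\Z_p$. Take $U=\phi(S)+W$ and $V=\phi(T)$.
\end{proof}

We have chosen the parameters in the following proposition for ease of checking.

\begin{prop}\label{prop.pair}
For every sufficiently large prime $p$, there are sets $U,V\subseteq\Z_p$ with
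\[
U-V=\Z_p,\qquad |U+V|\le p^{0.8262},\qquad |V-V|\le p^{0.63}.
\]
\end{prop}

\begin{proof}
Let $d$ be the least multiple of $20$ with $e^{1.678d}\ge p$, and put $S=\Delta_d(4d/5)$ and $T=\Delta_d(d/5)$. We have
\[
F\big(\tfrac45,\tfrac15,\tfrac3{20}\big)>0.42270+0.11246+1.14293>1.678,
\]
so~\eqref{eq.rates} gives $|S-T|\ge p$ when $p$ is large. All coordinates of vectors in $S-T$ lie in an interval of length $d<p$, so these vectors are pairwise incongruent modulo $p$. By Lemma~\ref{lem.simplex},
\begin{align*}
|S+T|&=\tbinom{2d}d\le4^d=O\big(p^{(\log4)/1.678}\big),\\
|T-T|&\le\big(5^{2/5}\cdot\tfrac32\big)^d\le e^{1.05d}=O\big(p^{1.05/1.678}\big).
\end{align*}
Since $(\log4)/1.678<0.82616$ and $1.05/1.678<0.626$, Lemma~\ref{lem.project} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}

We first build a set in $\Z_p\times\Z_p$ and then lift it to the integers. Given a large $q$, choose a prime $p$ with $\sqrt q\le p\le2\sqrt q$, take $U$ and $V$ from Proposition~\ref{prop.pair}, and define
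\[
B:=(U\times V)\cup\big((-V)\times(-U)\big).
\]
Adding the two parts gives
\[
B+B\supseteq(U-V)\times(V-U)=\Z_p\times\Z_p.
\]
The difference set $B-B$ is the union of the four sets
\[
(U-U)\times(V-V),\qquad (V-V)\times(U-U),\qquad \pm\big((U+V)\times(U+V)\big).
\]
For $U-U$ we use only the trivial bound $|U-U|\le p$; this is where the projection pays off. We obtain
\[
|B-B|\le2p^{1.63}+2p^{1.6524}\le4p^{1.6524}.
\]

Now set
\[
A:=\big\{x+py: 0\le x,y<2p \text{ and } (x,y)\bmod p\in B\big\}.
\]
Let $p\le s,t<2p$, and write $(s,t)\equiv b+b'\pmod p$ with $b,b'\in B$. If $(x,y)$ is the representative of $b$ in $[0,p)^2$, then $(s-x,t-y)$ is a representative of $b'$ in $[0,2p)^2$. Hence $s+pt\in A+A$. As $s$ and $t$ vary, these numbers form a block of $p^2\ge q$ consecutive integers.

Every element of $A-A$ has the form $x+py$, where $|x|,|y|<2p$ and $(x,y)\bmod p\in B-B$. Each element of $B-B$ has at most $16$ such representatives. Therefore
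\[
|A-A|\le64p^{1.6524}\le256\,q^{0.8262}\le q^{0.8263}
\]
for large $q$. Since $1.21\cdot0.8263<1$, we conclude that $|A-A|^{1.21}<q\le|A+A|$. \qed

\section{Counting sets with large imbalance}\label{sec.count}

In this section we prove Theorem~\ref{thm.count}, one inequality at a time. Throughout, $t$ is large and $n\ge9t$. A sum or difference is \emph{missing} from a subset of an interval if the whole interval has it and the subset does not. Thus $I(A)$ is the number of missing differences minus the number of missing sums.

We use three facts from~\cite[Sections 2 and 4]{MO} about a uniformly random subset $M$ of an interval of $\ell$ integers.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The expected number of missing sums is less than $10$.
\item The expected number of missing differences is at most an absolute constant $K_0$.
\item The probability that $j\notin M-M$ is at most $(3/4)^{\ell/3}$ for $1\le j\le\ell/2$, and equals $(3/4)^{\ell-j}$ for $\ell/2\le j<\ell$.
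\end{enumerate}

For the first lower bound we follow their method of prescribing the two ends of a set and leaving the middle random. Theorem~\ref{thm.main} supplies ends so efficient that each prescribed position buys almost one unit of imbalance.

\begin{prop}\label{prop.lower}
At least $2^{n-t-O(t^{6/7})}$ subsets $A$ of $\nset$ have $I(A)\ge t$.
\end{prop}

\begin{proof}
Put $q=\lceil t^{6/7}\rceil$ and $m=\lceil t/2\rceil+5q$, so that $m\le t$. Take $C$ as in~\eqref{eq.modular}, and let $L=\{0\le x<m: x\bmod q\in C\}$. Consider the sets
\[
A=L\cup M\cup(L+n-m),\qquad M\subseteq\{m,\dots,n-m-1\}.
\]

If $q-1\le s\le2m-q-1$, then at least $q$ consecutive integers $x$ have both $x$ and $s-x$ in $[0,m)$. Since $C+C=\Z_q$, one of them shows that $s\in L+L$. Hence $A$ misses at most $2q$ sums below $2m$, and likewise at most $2q$ sums above $2n-2m-2$. By (i) and Markov's inequality, for at least half of the choices of $M$ it misses at most $20$ sums in between.

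A difference of size at least $n-m$ must lie in $n-m+(L-L)$. Of the $m$ integers $n-m,\dots,n-1$, therefore, at most $(m/q+1)q^{5/6}\le2q$ belong to $A-A$. So at least $2^{n-2m-1}$ of our sets satisfy
\[
I(A)\ge2(m-2q)-4q-20\ge t. \qedhere
\]
\end{proof}

To see that no other construction does exponentially better, we use the following case of Finner's generalization of H\"older's inequality~\cite{Fi}. Let $f_1,\dots,f_u$ be nonnegative functions of finitely many independent random variables, and suppose that each variable is an argument of at most $r$ of the functions. Then
\begin{equation}\label{eq.finner}
\E\prod_i f_i\le\prod_i\big(\E f_i^r\big)^{1/r}.
\end{equation}

\begin{prop}\label{prop.upper}
At most $2^{n-t+O(t^{2/3})}$ subsets $A$ of $\nset$ have $I(A)\ge t$.
\end{prop}

\begin{proof}
Put $N=3t$ and $r=\lceil t^{1/3}\rceil$. Choose $A$ uniformly at random, and let
\[
L=A\cap[0,N),\qquad R=(n-1-A)\cap[0,N).
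\]
These are independent uniformly random subsets of $\{0,\dots,N-1\}$. Call $A$ \emph{ordinary} if $|L|\ge r$, $|R|\ge r$, and $A-A$ contains $1,\dots,n-1-N$. By (iii), the probability that $A$ is not ordinary is at most
\[
2N^r2^{-N}+n\big(\tfrac34\big)^{n/3}+\sum_{j>N}\big(\tfrac34\big)^j=O(2^{-t}),
\]
because $(3/4)^3<1/2$ and $n\ge9t$.

Suppose that $A$ is ordinary. Let $P$ and $Q$ consist of the $r$ smallest elements of $L$ and of $R$, and put $a=1+\max P$ and $b=1+\max Q$. Every sum below $a$ lies in $P+P$, and the analogous statement holds at the upper end. So $A$ misses at least $a+b-2r^2$ sums.

For $0\le i<N$, we have $n-1-i\in A-A$ exactly when $i\in L+R$. If this difference is missing, then the event
\[
E_i:\qquad (i-Q)\cap L=\emptyset\quad\text{and}\quad(i-P)\cap R=\emptyset
\]
occurs. Let $Y$ be the number of $i$ with $a+b\le i<N$ for which $E_i$ occurs. Then $A$ misses at most $2(a+b+Y)$ differences, and hence
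\begin{equation}\label{eq.imbalance}
I(A)\le2Y+a+b+2r^2.
\end{equation}

Now fix two $r$-element sets $P,Q\subseteq\{0,\dots,N-1\}$, and define $a$, $b$, $E_i$, and $Y$ from them by the same formulas. The event that $L\cap[0,a)=P$ and $R\cap[0,b)=Q$ has probability $2^{-a-b}$. For $a+b\le i<N$ we have $i-Q\subseteq[a,N)$ and $i-P\subseteq[b,N)$, so $Y$ is independent of this event. Each $E_i$ has probability $4^{-r}$, and each of the independent membership indicators of $L$ and $R$ is involved in at most $r$ of the events $E_i$. Apply~\eqref{eq.finner} with $f_i=4$ on $E_i$ and $f_i=1$ elsewhere. As $\E f_i^r<2$, we get
\[
\E\,4^Y\le2^{N/r}.
\]

The probability $2^{-a-b}$ cancels the contribution of $a+b$ in~\eqref{eq.imbalance}. Summing over the at most $N^{2r}$ pairs $(P,Q)$ gives
\[
\E\big[2^{I(A)}\mathbf 1_{\{A\text{ ordinary}\}}\big]\le N^{2r}\,2^{2r^2+N/r}=2^{O(t^{2/3})},
\]
and Markov's inequality finishes the proof.
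\end{proof}

An excess of differences is cheaper, because there are exponentially many ways to arrange the missing sums.

\begin{prop}\label{prop.left}
At least $2^n/1.9^t$ subsets $A$ of $\nset$ have $I(A)\le-t$.
\end{prop}

\begin{proof}
Let $m$ be the least integer with $13(m-1)\ge t+2K_0+2$, so that $n>20m$. Impose the following conditions on a uniformly random set $A$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item It contains $0,m,2m,\dots,18m$ and $n-m,\dots,n-1$.
\item For $1\le c<m$, its least element congruent to $c$ modulo $m$ is $c+h_cm$, where the $h_c$ are some integers with $9\le h_c\le17$ and $\sum_c h_c=13(m-1)$.
\item Its intersection with $\{18m+1,\dots,n-m-1\}$ misses at most $2K_0$ of the differences of that interval.
\end{enumerate}
By (a), the set $A-A$ contains $n-19m,\dots,n-1$. Together with (c), this shows that $A$ misses at most $2K_0+2$ differences.

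We claim that $c+hm\notin A+A$ whenever $1\le c<m$ and $0\le h<h_c$. In any representation the smaller summand would be less than $9m$, and hence a multiple of $m$. The other summand would then be congruent to $c$ and less than $c+h_cm$, contrary to (b). Thus $A$ misses at least $13(m-1)$ sums, and $I(A)\le-t$.

The three conditions concern disjoint sets of positions, so they are independent. Condition (a) has probability $2^{-19-m}$, and (c) has probability at least $1/2$ by (ii). Each admissible sequence $(h_c)$ in (b) has probability $2^{-14(m-1)}$. The number of these sequences is the central coefficient of $(1+z+\dots+z^8)^{m-1}$. The coefficients of this polynomial are symmetric and unimodal, so the central one is at least $9^{m-1}/(8m)$. Altogether the probability is at least a positive constant times $(9/2^{15})^m/m$. Since $m=t/13+O(1)$ and $(2^{15}/9)^{1/13}<1.88$, this exceeds $1.9^{-t}$ for large $t$.
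\end{proof}

Propositions~\ref{prop.lower}, \ref{prop.upper}, and~\ref{prop.left} together give Theorem~\ref{thm.count}.

\section{Sums with many terms}\label{sec.long}

In this section we prove Theorem~\ref{thm.long}. The upper bounds rest on two classical inequalities for finite nonempty subsets of an abelian group; see~\cite{RuBook}. Pl\"unnecke's inequality implies that
\begin{equation}\label{eq.plunnecke}
|hB|\le\bigg(\frac{|X+jB|}{|X|}\bigg)^{h/j}|X|\qquad(1\le j\le h),
\end{equation}
and in particular $|hB|\le|jB|^{h/j}$. Ruzsa's triangle inequality states that
\begin{equation}\label{eq.triangle}
|X|\,|Y-Z|\le|X+Y|\,|X+Z|.
\end{equation}

\begin{prop}\label{prop.bounds}
For every $k\ge2$, we have $\lambda_k^+\le k^2/(k^2-k+1)<1+1/k$ and $\lambda_k^-\le1+\sqrt{2/k}$.
\end{prop}

\begin{proof}
Write $N=|kA|$, $D=|(k-1)A-A|$, and $M=|(k-1)A|$. Applying~\eqref{eq.plunnecke} with $X=(k-1)A$, $B=-A$, $j=1$, and $h=k$ gives $NM^{k-1}\le D^k$. Since $M\ge N^{(k-1)/k}$, it follows that $N^{k^2-k+1}\le D^{k^2}$, which is the first bound.

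For the second, let $m=\lceil\sqrt{2k}\,\rceil\le k$. For $0\le j<m$, with $0A=\{0\}$, inequalities~\eqref{eq.triangle} and~\eqref{eq.plunnecke} give
\[
|jA|\,D\le|(k-1+j)A|\,|(j+1)A|\le N^{1+j/k}|(j+1)A|.
\]
Multiply these $m$ inequalities and use $|mA|\le N$. The result is
\[
\frac{\log D}{\log N}\le1+\frac1m+\frac{m-1}{2k}\le1+\sqrt{\frac2k}. \qedhere
\]
\end{proof}

For the lower bounds we may work in $\Z^d$. Indeed, for a sufficiently large integer $w$, the homomorphism $x\mapsto\sum x_iw^i$ is injective on both $kA$ and $(k-1)A-A$.

\medskip\noindent{\it The lower bound for $\lambda_k^+$.}
Take $C\subseteq\Z_q$ as in~\eqref{eq.modular}, and index coordinates modulo $k$. Let $B_i$ consist of the points $(x,y)\in\Z_q^k\times\Z_q^k$ such that $x_i,x_{i+1}\in C$, the coordinate $y_i$ is arbitrary, and all other coordinates vanish. Put $B=B_1\cup\dots\cup B_k$. Then $kB$ contains $B_1+\dots+B_k$, which is the whole group.

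Consider a representation of $(x,y)\in(k-1)B-B$, and assign each of its $k$ terms to a set $B_i$ containing it. If some $B_i$ receives no term, then $y_i=0$. Otherwise each receives exactly one, and if $B_i$ receives the subtracted term then $x_i\in C-C$. Hence
\[
|(k-1)B-B|\le2k\,q^{2k-1/6}.
\]
Let $A\subseteq\{0,\dots,q-1\}^{2k}$ be the set of representatives of $B$. Then $|kA|\ge q^{2k}$, while $|(k-1)A-A|\le k^{2k}|(k-1)B-B|$. Letting $q\to\infty$ gives
\[
\lambda_k^+\ge\frac{2k}{2k-1/6}>1+\frac1{12k}.
\]

\medskip
For $\lambda_k^-$ we use $A=\Delta_d(bd)$. By~\eqref{eq.rates} and continuity,
\begin{equation}\label{eq.simplexbound}
\lambda_k^-\ge\frac{F\big((k-1)b,\,b,\,c\big)}{g(1,kb)}\qquad\text{whenever } 0<c<\min\{b,1\}.
\end{equation}
It remains to choose $b$ and $c$.

\medskip\noindent{\it The case $k=4$.}
Take $b=3/10$ and $c=1/5$. The numerator in~\eqref{eq.simplexbound} exceeds $0.5004+0.1909+1.1754=1.8667$, and the denominator is less than $1.5159$. Thus $\lambda_4^->1.231>16/13$, as required.

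\medskip\noindent{\it The case $k\ge5$.}
Take $b=1/k$ and $c=3b/4$, so that the denominator is $\log4$. The function $g(c,1-c)/c$ is decreasing in $c$, by concavity, and $c\le3/20$. Therefore $g(c,1-c)\ge2.11b$. Next, $g(c,b-c)=b\,g(\frac34,\frac14)\ge0.56b$. Finally, the inequality $\log u\le u-1$ gives
\[
(x+y)\log2-g(x,y)=x\log\frac{2x}{x+y}+y\log\frac{2y}{x+y}\le\frac{(x-y)^2}{x+y},
\]
so that
\[
g(1-c,1-b)\ge\big(2-\tfrac74b\big)\log2-\tfrac1{16}b^2\ge\log4-1.23b.
\]
The numerator is thus at least $\log4+1.44/k$. Since $1.44>\log4$, we obtain
\[
\lambda_k^->1+\frac1k>\frac{k^2}{k^2-k+1}.
\]

\medskip\noindent{\it Large values of $k$.}
Take $b=k^{-1/2}$ and $c=b/2$, so that $kb=1/b$. The partial derivatives of $g$ are $\log(1+y/x)$ and $\log(1+x/y)$, and we find that
\begin{align*}
g(c,1-c)&=c\log(1/c)+c+O(b^2),\\
g(c,b-c)&=b\log2,\\
g(1-c,1/b-b)&=g(1,1/b)-c\log(1/b)+O(b^2).
\end{align*}
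The numerator in~\eqref{eq.simplexbound} therefore exceeds the denominator by $\frac12(1+3\log2)b+O(b^2)$, and the denominator is $\frac12\log k+O(1)$. Since $1+3\log2>3$, this gives $\lambda_k^-\ge1+3/(\sqrt k\log k)$ for large $k$. The proof of Theorem~\ref{thm.long} is complete. \qed

\section{Conjectures and open problems}\label{sec.open}

We now know that $1.21<\lambda_2^+\le4/3$ and $1.2715<\lambda_2^-\le4/3$. These ranges overlap, but Theorem~\ref{thm.long} suggests which exponent is the larger.

\begin{conjecture}
The inequality $\lambda_k^+<\lambda_k^-$ also holds for $k=2$ and $k=3$.
\end{conjecture}

\noindent For $k=2$, a bound on $|X-Y|$ in terms of $|X+Y|$ alone cannot separate the exponents, since it applies equally to both. A proof along these lines would have to use the sizes of $X-X$ and $Y-Y$, the same sets that forced us to take simplices of unequal sizes.

Theorem~\ref{thm.long} determines the order of magnitude of $\lambda_k^+-1$ but leaves a logarithmic gap for $\lambda_k^--1$. We expect the simplex to give the right order.

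\begin{conjecture}
We have $\lambda_k^-=1+O\big(1/(\sqrt k\log k)\big)$.
\end{conjecture}

Two counting questions also remain. Proposition~\ref{prop.left} is only a lower bound, and we do not know the exponential rate for large negative imbalances. For positive imbalances, the count $2^{n-t+o(t)}$ cannot persist for all $t$. Taking $q=\lceil n^{6/7}\rceil$ in~\eqref{eq.modular}, the integers in $\nset$ whose residues lie in $C$ form a set of imbalance $(2-o(1))n$. It would be interesting to find the value of $t/n$ at which the formula first fails.

\begin{thebibliography}{99}

\bibitem{Fi} H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{FP} G.~A. Freiman and V.~P. Pigarev, \emph{The relation between the invariants $R$ and $T$} (Russian), in Number-theoretic studies in the Markov spectrum and in the structural theory of set addition, Kalinin. Gos. Univ., Moscow, 1973, 172--174.

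\bibitem{GM} B.~Green and R.~Morris, \emph{Counting sets with small sumset and applications}, Combinatorica \textbf{36} (2016), 129--159.

\bibitem{GHR} K.~Gyarmati, F.~Hennecart, and I.~Z. Ruzsa, \emph{Sums and differences of finite sets}, Funct. Approx. Comment. Math. \textbf{37} (2007), 175--186.

\bibitem{He} P.~V. Hegarty, \emph{Some explicit constructions of sets with more sums than differences}, Acta Arith. \textbf{130} (2007), 61--77.

\bibitem{HRY} F.~Hennecart, G.~Robert, and A.~Yudin, \emph{On the number of sums and differences}, Ast\'erisque \textbf{258} (1999), 173--178.

\bibitem{ILMZ} G.~Iyer, O.~Lazarev, S.~J. Miller, and L.~Zhang, \emph{Generalized more sums than differences sets}, J. Number Theory \textbf{132} (2012), 1054--1073.

\bibitem{Kr} N.~Kravitz, \emph{Inequalities among higher-order difference sets, or, remarks on a construction of Ruzsa}, arXiv:2606.27087.

\bibitem{LMO} O.~Lazarev, S.~J. Miller, and K.~O'Bryant, \emph{Distribution of missing sums in sumsets}, Exp. Math. \textbf{22} (2013), 132--156.

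\bibitem{LL} H.~Lin and S.~Li, \emph{Settling the optimal exponent relating sumsets and difference sets}, arXiv:2607.27199.

\bibitem{MO} G.~Martin and K.~O'Bryant, \emph{Many sets have more sums than differences}, in Additive Combinatorics, CRM Proc. Lecture Notes \textbf{43}, Amer. Math. Soc., 2007, 287--305.

\bibitem{Na} M.~B. Nathanson, \emph{Problems in additive number theory, I}, arXiv:math/0604340.

\bibitem{PW} D.~Penman and M.~Wells, \emph{On sets with more restricted sums than differences}, Integers \textbf{13} (2013), \#A57.

\bibitem{RuBook} I.~Z. Ruzsa, \emph{Sumsets and structure}, in Combinatorial Number Theory and Additive Group Theory, Birkh\"auser, Basel, 2009, 87--210.

\bibitem{Ru} I.~Z. Ruzsa, \emph{More differences than multiple sums}, arXiv:1601.04146.

\bibitem{Zh} Y.~Zhao, \emph{Sets characterized by missing sums and differences}, J. Number Theory \textbf{131} (2011), 2107--2134.

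\end{thebibliography}

\end{document}
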